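\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rr}{{\mathsf r}}
\newcommand{\sk}{{\mathsf s}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\JD}{J\!D}
\newcommand{\tJD}{\widetilde{J\!D}}
\newcommand{\HD}{H\!D}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Composite superpolynomials via a twist formula]
{Composite DAHA-superpolynomials\\ via a twist formula}
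\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cherednik and Elliot on
composite DAHA-superpolynomials of torus knots: existence,
factorization at $q=1$, super-duality, and the reduction to composite
HOMFLY-PT polynomials. The main tool is a formula for the Dehn twists
that contains neither the rank nor $t$. The elliptic Hall algebra is not
needed, and the one-diagram case and the polynomiality at fixed rank
are proved along the way. All normalizing monomials are found explicitly.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

Cherednik and Elliot \cite{CE} attach a polynomial in $q,t,a$ to a torus
knot and a pair of Young diagrams $[\la,\mu]$. It interpolates the
DAHA-Jones polynomials of all large ranks, factorizes at $q=1$, obeys
the super-duality, and gives the composite HOMFLY-PT polynomial at
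$t=q$. These are Theorems 2.3, 2.4 and 2.6 of the arXiv version of
\cite{CE}. We prove them together as Main Theorem \ref{MAIN}; the color
exchange (Theorem 2.5 there) is a by-product. We use only standard
properties of DAHA and of Macdonald polynomials, and the classical
Rosso-Jones formula. These are listed in Section \ref{SETUP}.

\smallskip
{\sf Earlier proofs.}
DAHA-Jones polynomials were introduced in \cite{C2}. Their polynomiality
was proved in \cite{C3}. For one diagram, stabilization and duality
were proved by Gorsky and Negu\c t \cite{GN} by means of the elliptic
Hall algebra \cite{SchV}. In \cite{CE}, the composite stabilization is
stated as an extension of these works, the duality is reduced to that
of \cite{GN}, and the case $t=q$ is reduced to a result of \cite{C2}.
None of these theorems is assumed here. Neither is the composite
Rosso-Jones formula of \cite{CE}.

\smallskip
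{\sf Origins of the method.}
Lemma \ref{TWIST} and its proof are the $GL_N$ version of an observation
of Garsia and Mellit on the operator $\nabla$ \cite[Section 2]{GM}.
The module of Section \ref{STABLE} is a $q,t$-analogue of the
Jack-Laurent symmetric functions of Sergeev and Veselov \cite{SeV}.
Its eigenvectors are the composite Macdonald polynomials studied in
\cite{MM}, and its counterpart for $t=q$ is the skein of the annulus as
treated by Morton and Samuelson \cite{MS}. Formula (\ref{vertex}) is a
two-sided form of the known vertex formula for the Macdonald operator
\cite{AMOS,GHT}. Conjugation by the Weyl denominator at $t=q$ is the
simplest shift operator, the tool of \cite{C2}. The use of the evaluation
pairing for polynomiality and color exchange, and the arguments for $q=1$
and for $\rr\leftrightarrow\sk$, go back to \cite{C3}.
Our contribution is to show that the twist formula can replace both the
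elliptic Hall algebra and the study of the radical of that pairing.

\smallskip
{\sf The structure of the paper.}
Section \ref{SETUP} contains the background and the statement.
Section \ref{FIXED} treats a fixed rank $N$. In Section \ref{STABLE} we
replace $t^N$ by a variable and finish the proof. Section \ref{EX}
checks the formulas against known examples.

\smallskip
{\sf The key construction.}
Divide the power sums $p_n(X),p_n(Y)$ by $q^{|n|/2}-q^{-|n|/2}$ and call
the results $u_n,v_n$. The twists $\tau_\pm$ send them to noncommutative
polynomials in $u,v$ with {\em rational numbers\/} as coefficients, the
same for all $N,q,t$. So it suffices to let $u_n,v_n$ act on a space
that does not depend on $N$, and one explicit operator does this. That
operator is visibly invariant under $q\leftrightarrow t^{-1}$, which is the
super-duality. The same polynomials serve for $t=1$ and for $t=q$, which
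gives the HOMFLY-PT polynomial.

\section{\sc DAHA-Jones polynomials}\label{SETUP}

\subsection{\bf Composite weights}
Let $N\ge2$. Weights are vectors $b\in\Z^N$, with the standard form
$(\,,\,)$, the dominance order $\le$, and $|b|=\sum b_i$. We put
$\om_k=(1^k,0^{N-k})$ and $\rho_i=(N+1)/2-i$. Every dominant weight is
uniquely of the form
$$
[\la,\mu]_N=(\mu_1,\mu_2,\ldots,0,\ldots,0,\ldots,-\la_2,-\la_1),
\qquad \ell(\la)+\ell(\mu)\le N.
$$
Its projection $\bar b$ to the weight lattice of $A_{N-1}$ is the
composite weight of \cite{CE}. Set
$$
d=|\la|+|\mu|,\qquad \ka=\sum\la_i^2+\sum\mu_i^2,\qquad
\ka'=\sum(\la^{tr}_i)^2+\sum(\mu^{tr}_i)^2 .
$$
For $b=[\la,\mu]_N$ one has
\begin{equation}\label{norms}
(b,b)=\ka,\qquad 2(b,\rho)=Nd-\ka'.
\end{equation}

Fix coprime $\rr,\sk\ge1$ and let $g=(\rr-1)(\sk-1)/2$.
Let $\mathcal J_b$ be the reduced quantum $\mathfrak{sl}_N$-invariant of
the torus knot $T^{\rr,\sk}$ with color $\bar b$. The {\em composite
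HOMFLY-PT polynomial\/} $\mathcal H_{[\la,\mu]}(T^{\rr,\sk};q,a)$
\cite{HM,CE} is determined by its values $\mathcal J_{[\la,\mu]_N}$ at
$a=q^N$ for large $N$. Write
$s_b(x_1^\rr,\ldots,x_N^\rr)=\sum_\nu C_\nu s_\nu(x)$ in terms of Schur
functions. In the conventions of \cite{CE}, the Rosso-Jones formula
\cite{RJ,LZ} is
\begin{equation}\label{RJ}
\theta_b^{\rr\sk}\,\mathcal J_b=\sum_\nu C_\nu\,\theta_\nu^{\sk/\rr}\,
\frac{s_\nu(q^{-\rho})}{s_b(q^{-\rho})},\qquad
\theta_\nu=q^{-(\nu,\nu+2\rho)/2}.
\end{equation}
(Using $\bar\nu$ instead of $\nu$ in $\theta_\nu$ multiplies both sides by
the same factor.)

\subsection{\bf The algebra}
Let $Z=\Z[q^{\pm1/2},t^{\pm1/2}]$ and let $\Bbbk$ be its field of
fractions. The DAHA $\mathbb H$ of $GL_N$ is generated by
$T_1,\ldots,T_{N-1}$ and two copies $\{X_b\},\{Y_b\}$ of the group
$\Z^N$. We need the following facts; see \cite[Chapter 3]{C1}, or the
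summary in \cite[Section 1]{C3}.

\subsubsection{\sf The polynomial representation}
The algebra acts faithfully on $\Bbbk[x_1^{\pm1},\ldots,x_N^{\pm1}]$,
preserving the polynomials with coefficients in $Z$. Here $X_b$ is
multiplication by $x^b$, and
\begin{equation}\label{DL}
t^{1/2}T_i=t s_i+\frac{t-1}{x_i/x_{i+1}-1}(s_i-1),\qquad
Y_{\om_k}=\pi_kT_{i_1}\cdots T_{i_l},\quad l=2(\om_k,\rho),
\end{equation}
where $s_i$ exchanges $x_i$ and $x_{i+1}$, and
$\pi_k(x^c)=q^{-(\om_k,wc)}x^{wc}$ for a permutation $w$ depending only on
$k$. One has $T_iX_cT_i=X_{s_ic}$ if $c_i-c_{i+1}=1$. At $t=1$, the
operator $Y_b$ becomes the shift $Y^0_b:x^c\mapsto q^{-(b,c)}x^c$.
The {\em coinvariant\/} is $\{H\}=(H1)(t^{-\rho})$.

\subsubsection{\sf Automorphisms}
The automorphisms $\tau_\pm$ are defined over $Z$ and fix all $T_i$. For
$\om=\om_k$,
\begin{equation}\label{tau}
\begin{aligned}
\tau_+(X_b)&=X_b,&\qquad \tau_+(Y_\om)&=q^{-(\om,\om)/2}X_\om Y_\om,\\
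\tau_-(Y_b)&=Y_b,&\qquad \tau_-(X_\om)&=q^{(\om,\om)/2}Y_\om X_\om.
\end{aligned}
\end{equation}
They lift the matrices
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and
$\sigma=\tau_+\tau_-^{-1}\tau_+=\tau_-^{-1}\tau_+\tau_-^{-1}$.

Let $V$ be the space of symmetric Laurent polynomials over $\Bbbk$. The
spherical subalgebra $\mathbb{SH}$ acts faithfully on $V$, is preserved
by $\tau_\pm$, and contains the operators $f(X),f(Y)$ for $f\in V$. On
$\mathbb{SH}$ one has $\sigma(f(Y))=f(X)$. The automorphism
$\iota=\sigma^2$ commutes with $\tau_\pm$ and sends $f(X),f(Y)$ to
$f(X^{-1}),f(Y^{-1})$. There is also an anti-involution $\psi$ exchanging
$f(X)$ and $f(Y)$, with $\psi\tau_+\psi=\tau_-$; it is the composition of
$\iota$ with the duality anti-involution. Both $\iota$ and $\psi$ preserve
the coinvariant.

\subsubsection{\sf Macdonald polynomials}
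For dominant $b$, the polynomials $P_b=m_b+(\text{lower terms})$ form a
basis of $V$. They satisfy $P_{b+\om_N}=e_NP_b$ and
$P_{[\la,\mu]_N}(x^{-1})=P_{[\mu,\la]_N}(x)$. Moreover,
\begin{equation}\label{nabla}
f(Y)P_b=f(q^{-b}t^{-\rho})P_b,\quad \tau_-(H)=\nabla H\nabla^{-1},\quad
\text{where }\ \nabla P_b=q^{-(b,b)/2}t^{-(b,\rho)}P_b .
\end{equation}
The next facts are from \cite[Chapter VI]{Mac}. The product $e_kP_b$ is a
combination of $P_c$ with $c-b\in S_N\om_k$ (the Pieri rule).
At $t=q$ one has $P_b=s_b$. At $q=1$ one has
$P_b=e_b:=\prod_k e_k^{b_k-b_{k+1}}$, where $b_{N+1}=0$. On $V$,
\begin{equation}\label{macop}
p_{-1}(Y)=\sum_{i}\prod_{j\ne i}\frac{t^{1/2}x_i-t^{-1/2}x_j}{x_i-x_j}\,
\Gamma_i,\qquad \Gamma_i:x_i\mapsto qx_i ,
\end{equation}
where $p_n=\sum_i x_i^n$. Finally, if $b_N\ge0$, then the integral form $J_b$
of $P_b$ has coefficients in $\Z[q,t]$ \cite{Kn,Sa}, and
\begin{equation}\label{evalJ}
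P_b^\circ:=\frac{P_b}{P_b(t^{-\rho})}=\frac{t^{(b,\rho)}J_b}{\Pi_b},\qquad
\Pi_b=\prod_{(i,j)\in b}(1-q^{j-1}t^{N+1-i}).
\end{equation}

\subsection{\bf The main theorem}
By Euclid's algorithm, there is a product $\ga$ of $\tau_+$ and $\tau_-$,
without inverses, whose matrix has first column $(\rr,\sk)^{tr}$. We fix
it. Induction on its length gives
\begin{equation}\label{torus}
\ga(X_c)=q^{-\rr\sk(c,c)/2}X_{\rr c}Y^0_{\sk c}\qquad\text{at } t=1.
\end{equation}
The reduced {\em DAHA-Jones polynomial\/} is
$\JD(b)=\JD_{\rr,\sk}(b)=\{\ga(P_b^\circ(X))\}$. Its {\em
tilde-normalization\/} $\tJD(b)$ is the quotient by its lowest
$q,t$-monomial. We will show that this monomial exists and equals
\begin{equation}\label{zeta}
\zeta_b=q^{-\rr\sk(b,b)/2}\,t^{-(\rr+\sk-1)(b,\rho)}.
\end{equation}

The algebra used in \cite{CE} is that of $A_{N-1}$. Ours is obtained from
it by setting $X_b=X_{\bar b}\otimes\xi^{|b|}$ and
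$Y_b=Y_{\bar b}\otimes\eta^{|b|}$, where $\eta\xi=q^{-1/N}\xi\eta$. Hence
$\JD(b)$ is $q^{-\rr\sk|b|^2/2N}$ times the $A_{N-1}$-polynomial of
$\bar b$, and the two have the same tilde-normalization. In particular,
$\JD(b)/\zeta_b$ depends only on $\bar b$.

Any other lift of $\pm(\rr,\sk)^{tr}$ has the form
$\ga\tau_+^i\sigma^{2j}$, so it gives the same $\JD$. Also,
\begin{equation}\label{symm}
\JD([\la,\mu]_N)=\JD([\mu,\la]_N),\qquad \JD_{\rr,\sk}(b)=\JD_{\sk,\rr}(b).
\end{equation}
For the first relation, apply $\iota$. For the second, apply $\psi$ to get
$\{\ga(f(X))\}=\{\ga'\sigma^{-1}(f(X))\}$ with $\ga'=\psi\ga\psi$, and note
that $\ga'\sigma^{-1}$ has first column $(\sk,\rr)^{tr}$.

\begin{maintheorem}\label{MAIN}
For any Young diagrams $\la,\mu$, there is a polynomial
$\HD_{\rr,\sk}([\la,\mu];q,t,a)$ in $\Z[q,t^{\pm1},a]$ with the following
properties.

(i) {\sf Stabilization.} For every $N\ge\max(2,\ell(\la)+\ell(\mu))$,
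$$
\HD_{\rr,\sk}([\la,\mu];q,t,-t^N)=\tJD_{\rr,\sk}([\la,\mu]_N).
$$
Its coefficient of $a^0$ lies in $\Z[q,t]$ and has constant term $1$.
It is unchanged under $\rr\leftrightarrow\sk$ and under
$\la\leftrightarrow\mu$.

(ii) {\sf Specialization at $q=1$.} With $h$ running over the heights of all
columns of $\la$ and of $\mu$,
$$
\HD_{\rr,\sk}([\la,\mu];1,t,a)=\prod_h\HD_{\rr,\sk}([\varnothing,(1^h)];1,t,a).
$$

(iii) {\sf Super-duality.}
$$
\HD_{\rr,\sk}([\la,\mu];q,t,a)=(q^{\ka}t^{\ka'})^{g}\,
\HD_{\rr,\sk}([\la^{tr},\mu^{tr}];t^{-1},q^{-1},a).
$$

(iv) {\sf HOMFLY-PT polynomials.}
$$
\mathcal H_{[\la,\mu]}(T^{\rr,\sk};q,a)=(a^{d}q^{-\ka'})^{g}\,
\HD_{\rr,\sk}([\la,\mu];q,q,-a).
$$
\end{maintheorem}

The monomial in (iv) is suppressed in the statement in \cite{CE}, but it
appears in the examples there; see Section \ref{EX}.

\section{\sc Fixed rank}\label{FIXED}

\subsection{\bf The twist formula}
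Write $\br{z}=z^{1/2}-z^{-1/2}$. For $n\in\Z\setminus\{0\}$ put
$$
u_n=p_n(X)/\br{q^{|n|}},\qquad v_n=p_n(Y)/\br{q^{|n|}}.
$$
We will use the following power series in $z$:
\begin{equation}\label{E}
E(x)=\exp\Bigl(\sum_{n\ge1}\frac{(-z)^n}{n}\frac{p_n(x)}{\br{q^n}}\Bigr)
=\prod_{i=1}^N\prod_{j\ge0}(1+zq^{j+1/2}x_i).
\end{equation}

\begin{lemma}\label{TWIST}
Let $f\in V$ be a homogeneous polynomial of degree $k$ in
$x_1,\ldots,x_N$. Then in $\mathbb{SH}$
$$
\tau_-(f(X))=E(Y)f(X)E(Y)^{-1}\big|_{z^k},\qquad
\tau_+(f(Y))=E(X)^{-1}f(Y)E(X)\big|_{z^k},
$$
where $|_{z^k}$ is the coefficient of $z^k$. The same holds with $X,Y$
replaced by $X^{-1},Y^{-1}$.
\end{lemma}

\begin{proof}
By the Pieri rule, $fP_b$ involves only $P_c$ with $c_i\ge b_i$ for all $i$
and $|c|-|b|=k$. Conjugation by $E(Y)$ multiplies the corresponding
matrix entry of $f(X)$ by
$$
\frac{E(q^{-c}t^{-\rho})}{E(q^{-b}t^{-\rho})}
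=\prod_i\prod_{j=b_i+1}^{c_i}(1+zq^{1/2-j}t^{-\rho_i}).
$$
There are $k$ factors, so the coefficient of $z^k$ is
$q^{((b,b)-(c,c))/2}t^{(b-c,\rho)}$. By (\ref{nabla}), this is the factor
produced by conjugation by $\nabla$. This proves the first formula. The
others follow by applying $\psi$ and $\iota$.
\end{proof}

\begin{corollary}\label{WORDS}
For each $n\neq0$ there is a noncommutative polynomial $W_n$ over $\Q$,
independent of $N,q,t$, such that $\ga(u_n)=W_n(u,v)$.
\end{corollary}

\begin{proof}
By Lemma \ref{TWIST} and the exponential form of (\ref{E}), each of
$\tau_\pm(u_n)$ and $\tau_\pm(v_n)$ is given by such a polynomial. Compose
these substitutions.
\end{proof}

\subsection{\bf The case $t=q$}
\begin{proposition}\label{TQ}
At $t=q$ one has $\JD(b)=\theta_b^{\rr\sk}\mathcal J_b$, and the lowest term
of its $q$-expansion is $\zeta_b$.
\end{proposition}

\begin{proof}
Let $v_n^0=p_n(Y^0)/\br{q^{|n|}}$. At $t=1$, Corollary \ref{WORDS} says that
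$W_n(u,v^0)$ agrees on $V$ with the operator $\ga(u_n)$ given by
(\ref{torus}). Both are of the form $\sum_c h_c(x)Y_c^0$. The $Y_c^0$ restrict
to distinct ring homomorphisms on $V$, so they are linearly independent
there over the rational functions. Thus the two difference operators
are equal.

Put $\Delta_c=\sum_w\sgn(w)x^{wc}$. At $t=q$ we have
$P_c=\Delta_{c+\rho}/\Delta_\rho$, so (\ref{nabla}) gives
$v_n=\Delta_\rho^{-1}v_n^0\Delta_\rho$ on $V$. Since $u_n$ commutes with
$\Delta_\rho$ and $W_n$ does not depend on $t$, the operator $\ga(u_n)$ at
$t=q$ is the $\Delta_\rho$-conjugate of $\ga(u_n)$ at $t=1$. The same then
holds for $\ga(s_b(X))$. Writing $s_b=\sum_cK_cx^c$, we obtain at $t=q$
\begin{equation}\label{weyl}
\Delta_\rho\cdot\ga(s_b(X))1=\sum_{c,w}K_c\sgn(w)\,
q^{-\rr\sk(c,c)/2-\sk(c,w\rho)}\,x^{\rr c+w\rho}.
\end{equation}
For $y=\rr c+w\rho$, the exponent of $q$ here is
$-\frac{\sk}{2\rr}((y,y)-(\rho,\rho))$. Without the powers of $q$, the sum
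is $s_b(x^\rr)\Delta_\rho=\sum C_\nu\Delta_{\nu+\rho}$. Hence (\ref{weyl})
equals $\sum C_\nu\theta_\nu^{\sk/\rr}\Delta_{\nu+\rho}$, and the first claim
follows from (\ref{RJ}).

Now set $x=q^{-\rho}$ in (\ref{weyl}). Each of $(c,c)$, $(c,w\rho)$,
$(c,\rho)$, $(w\rho,\rho)$ is maximal for $c=b,\ w=1$, and the last two
are both maximal only then. This term has coefficient $1$. Dividing it by the
lowest term $q^{-(b+\rho,\rho)}$ of $(\Delta_\rho s_b)(q^{-\rho})$ gives
$\zeta_b$.
\end{proof}

\subsection{\bf Polynomiality}
We bound the denominators of $\JD(b)$ in two ways.

\subsubsection{\sf Denominators depending only on $q$}
Let $R=Z[(1-q^j)^{-1}:j\ge1]$, and let $V_R\subset V$ consist of the
polynomials with coefficients in $R$.

\begin{lemma}\label{IDEAL}
For each $k\ge0$ there is $G\in V_R$ such that
$\JD(b)=G(q^{-b}t^{-\rho})$ for all dominant $b$ with $b_N\ge0$ and $|b|=k$.
\end{lemma}

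\begin{proof}
Let $\mathcal S$ be the $R$-algebra generated by $h(X),h(Y)$ for $h\in V_R$.
It preserves $V_R$ and is $\psi$-invariant. By Euler's expansions of
$\prod_{j\ge0}(1+zq^j)^{\pm1}$, the coefficients of $E(x)^{\pm1}$ lie in $V_R$.
Since $V_R$ is generated by the $e_j(x)$ and $e_j(x^{-1})$, Lemma \ref{TWIST}
gives $\tau_\pm(\mathcal S)\subset\mathcal S$. By the same lemma and induction on
the length of $\ga$, there are $H_j,H_j'\in\mathcal S$ such that
$$
\ga(f(X))=\sum_jH_j\,f(X)\,H_j'
$$
for all homogeneous symmetric polynomials $f$ of degree $k$. Put
$h_j=H_j'1$ and $G=\sum_j\psi(H_jh_j(X))1\in V_R$. Using the
$\psi$-invariance of the coinvariant twice,
$$
\{\ga(f(X))\}=\sum_j\{H_jh_j(X)f(X)\}=\{f(Y)G(X)\}=\{G(Y)f(X)\}.
$$
For $f=P_b^\circ$, the last expression is $G(q^{-b}t^{-\rho})$.
\end{proof}

\subsubsection{\sf Denominators involving $t$}
\begin{lemma}\label{ORDER}
If $b$ is dominant and $b_N\ge0$, then
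$\JD(b)\in\zeta_b\,\Pi_b^{-1}\,\Z[q,t]$.
\end{lemma}

\begin{proof}
For dominant $c$, let $L_c$ be the $\Z[q,t]$-span of the monomials whose
exponents lie in the convex hull of $S_Nc$. Let $\om=\om_k$. By (\ref{DL}),
$$
t^{1/2}T_iL_c\subset L_c,\qquad X_\om L_c\subset L_{c+\om},\qquad
Y_\om L_c\subset q^{-(\om,c)}t^{-(\om,\rho)}L_c.
$$
By (\ref{tau}), $\ga(X_\om)$ is a power of $q$ times a word with $\rr$ letters
$X_\om$ and $\sk$ letters $Y_\om$. Apply these inclusions letter by letter. The
powers of $q$ are exactly those that the word produces from $x^c$ at $t=1$,
so (\ref{torus}) gives their total:
\begin{equation}\label{step}
\ga(X_\om)L_c\subset
q^{-\rr\sk(\om,\om)/2-\sk(\om,c)}\,t^{-\sk(\om,\rho)}L_{c+\rr\om}.
\end{equation}
Each monomial of $e_k(X)$ has the form
$T_{i_l}\cdots T_{i_1}X_\om T_{i_1}\cdots T_{i_l}$. Its $\ga$-image acts on $V$ as
$(t^{1/2}T_{i_l})\cdots(t^{1/2}T_{i_1})\ga(X_\om)$, because $T_i=t^{1/2}$ on $V$.
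So $\ga(e_k(X))$ maps $L_c\cap V$ into the right-hand side of (\ref{step}). It
also preserves $V$. Adding one column at a time, we get for every partition $c$
$$
\ga(e_c(X))1\in q^{-\rr\sk(c,c)/2}t^{-\sk(c,\rho)}L_{\rr c},
$$
and therefore
$\{\ga(e_c(X))\}\in q^{-\rr\sk(c,c)/2}t^{-(\rr+\sk)(c,\rho)}\Z[q,t]$.
Now $J_b$ is a $\Z[q,t]$-combination of the $e_c$ with $c\le b$. For such $c$,
the numbers $((b,b)-(c,c))/2$ and $(b-c,\rho)$ are nonnegative integers.
It remains to use (\ref{evalJ}).
\end{proof}

\begin{proposition}\label{POLY}
For every dominant $b$, the quotient $\JD(b)/\zeta_b$ belongs to $\Z[q,t]$
and has constant term $1$. Thus it equals $\tJD(b)$.
\end{proposition}

\begin{proof}
The quotient depends only on $\bar b$, so assume $b_N\ge0$. By Lemma
\ref{ORDER} it equals $Q/\Pi_b$ with $Q\in\Z[q,t]$, and by Lemma \ref{IDEAL} it
lies in $R$. Since $\Pi_b\equiv1\bmod t$, it is coprime in
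$\Z[q^{1/2},t^{1/2}]$ to $t^{1/2}$ and to every nonzero polynomial in $q^{1/2}$.
So $\Pi_b$ divides $Q$. The constant term is $1$ by Proposition \ref{TQ}.
\end{proof}

\section{\sc DAHA-superpolynomials}\label{STABLE}

\subsection{\bf The stable module}
Let $A^{1/2}$ be a new variable. We write $A=t^N$ for the substitution
$A^{1/2}\mapsto t^{N/2}$. Let $\mathcal K\subset\Bbbk(A^{1/2})$ be the ring of
functions regular at $A=t^N$ for all $N\ge2$, and let
$\La=\mathcal K[u_n:n\ne0]$ be the polynomial ring in independent variables
$u_n$. Put $M_n=\br{q^n}\br{t^n}$. Define ring homomorphisms
\begin{align*}
\phi_N&:\La\to V, & A&\mapsto t^N,\quad u_n\mapsto p_n(x)/\br{q^{|n|}},\\
\ev&:\La\to\mathcal K, & A&\mapsto A,\quad u_n\mapsto\br{A^{|n|}}/M_{|n|}.
\end{align*}
Then $\ev(h)$ becomes $(\phi_Nh)(t^{-\rho})$ at $A=t^N$.

\subsubsection{\sf The Macdonald operator}
For $h\in\La$, let $h^z$ be the result of the substitution
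$u_n\mapsto u_n+\sgn(n)(q/t)^{n/2}z^n$. Set
\begin{equation}\label{vertex}
Dh=\frac{1}{M_1}\Bigl(A^{1/2}e^{\sum_{n>0}M_nu_nz^{-n}/n}
-A^{-1/2}e^{-\sum_{n>0}M_nu_{-n}z^{n}/n}\Bigr)h^z\Big|_{z^0}.
\end{equation}

\begin{lemma}\label{RES}
One has $\phi_ND=v_{-1}\phi_N$.
\end{lemma}

\begin{proof}
The two terms in parentheses specialize to the expansions of
$$
\Omega(z)=\prod_{j=1}^N\frac{t^{1/2}z-x_j}{z-t^{1/2}x_j}
$$
at $z=\infty$ and at $z=0$. So $M_1\phi_N(Dh)$ is the sum of the residues of
$\Omega(z)\phi_N(h^z)\,dz/z$ at the points $z=t^{1/2}x_i$. At such a point,
$\phi_N(h^z)=\Gamma_i\phi_N(h)$, and the residue of $\Omega\,dz/z$ is $\br t$ times
the coefficient of $\Gamma_i$ in (\ref{macop}).
\end{proof}

\subsubsection{\sf Eigenvectors}
To the box in row $i$ and column $j$ assign
$\chi=A^{1/2}q^{j-1/2}t^{1/2-i}$. For $n>0$ put
\begin{equation}\label{eps}
\vep_{-n}(\la,\mu)=\vep_n(\mu,\la)=
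\frac{\br{A^n}}{M_n}+\sum_{\square\in\mu}\chi^{n}-\sum_{\square\in\la}\chi^{-n}.
\end{equation}
Summing the geometric series in each row and using (\ref{nabla}), we see that
$\vep_{\pm n}(\la,\mu)$ at $A=t^N$ is the eigenvalue of $v_{\pm n}$ on
$P_{[\la,\mu]_N}$.

The values $\vep_{-1}(\la,\mu)$ for {\em all\/} pairs $\la,\mu$ remain distinct
at $A=t^N$. Indeed, after $\br A/M_1$ is subtracted, the terms with positive
powers of $q$ list the boxes of $\mu$, and those with negative powers list the
boxes of $\la$. So the differences of these values are units of $\mathcal K$.

\begin{lemma}\label{DIAG}
The module $\La$ is the direct sum of the eigenspaces $\La_{\la,\mu}$ of $D$ with
eigenvalues $\vep_{-1}(\la,\mu)$, each of rank one. There is
$\mathbf P_{\la,\mu}\in\La_{\la,\mu}$ with
$\phi_N(\mathbf P_{\la,\mu})=P_{[\la,\mu]_N}$ for all $N\ge\ell(\la)+\ell(\mu)$.
The operators $v_n$, defined as $\vep_n(\la,\mu)$ on $\La_{\la,\mu}$, satisfy
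$\phi_Nv_n=v_n\phi_N$ for all $N\geq 2$.
\end{lemma}

\begin{proof}
For $n>0$, give $u_n$ the bidegree $(n,0)$ and $u_{-n}$ the bidegree $(0,n)$. By
(\ref{vertex}), $D$ preserves the span $\La^{k,l}$ of the monomials of bidegrees
$(k-j,l-j)$, $j\ge0$. Its rank is the number of pairs $\la,\mu$ such that
$(|\mu|,|\la|)$ is one of these bidegrees.

Take such a pair. Expressing $m_\mu(x)$ and $m_\la(x^{-1})$ through power sums
gives $h\in\La^{k,l}$ with $\phi_N(h)=m_\mu(x)m_\la(x^{-1})$ for all $N$. If
$N\ge\ell(\la)+\ell(\mu)$, this product is $P_{[\la,\mu]_N}$ plus a combination of
lower $P_c$. By Lemma \ref{RES} and the Cayley-Hamilton theorem, the
characteristic polynomial of $D$ on $\La^{k,l}$ vanishes at $\vep_{-1}(\la,\mu)$
when $A=t^N$. This holds for infinitely many $N$, hence identically.
We have found as many roots as the rank, and their differences are units. The
decomposition follows.

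By Lemma \ref{RES} and the distinctness of the eigenvalues, $\phi_N$ maps
$\La_{\la,\mu}$ into $\Bbbk P_{[\la,\mu]_N}$ if $N\ge\ell(\la)+\ell(\mu)$, and to
zero otherwise. This gives the last claim. For $\mathbf P_{\la,\mu}$, take the
component of $h$ in $\La_{\la,\mu}$.
\end{proof}

\subsection{\bf Proof of the main theorem}

\subsubsection{\sf Interpolation}
Both $u_n$ and $v_n$ now act on $\La$, hence so do the $W_n$ of Corollary
\ref{WORDS}. Define a $\mathcal K$-linear map $\Phi:\La\to\mathcal K$ by
$$
\Phi(u_{n_1}\cdots u_{n_l})=\ev(W_{n_1}\cdots W_{n_l}1),\qquad
n_1\le\cdots\le n_l,
$$
and set
$$
F_{\la,\mu}=\Phi(\mathbf P_{\la,\mu})/\ev(\mathbf P_{\la,\mu}).
$$
Let $N\ge\max(2,\ell(\la)+\ell(\mu))$ and $b=[\la,\mu]_N$. By Lemma \ref{DIAG}, at
$A=t^N$ the numerator becomes $\{\ga(P_b(X))\}$ and the denominator becomes
$P_b(t^{-\rho})\ne0$. So
\begin{equation}\label{interp}
F_{\la,\mu}\big|_{A=t^N}=\JD([\la,\mu]_N).
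\end{equation}

\subsubsection{\sf Duality}
Extend the scalars to $\Bbbk(A^{1/2})$. Let $\dagger$ be the involution that
exchanges $q^{1/2}$ and $t^{-1/2}$ and fixes $A^{1/2}$ and all $u_n$. It fixes $M_n$
and $(q/t)^{1/2}$, so it commutes with $D$ and $\ev$. By (\ref{eps}),
$\vep_n(\la,\mu)^\dagger=\vep_n(\la^{tr},\mu^{tr})$. Therefore
$\mathbf P_{\la,\mu}^\dagger$ is proportional to $\mathbf P_{\la^{tr},\mu^{tr}}$, and
$\dagger$ commutes with all $v_n$. Since the $W_n$ have rational coefficients,
it commutes with $\Phi$. Thus
\begin{equation}\label{dual}
F_{\la,\mu}^\dagger=F_{\la^{tr},\mu^{tr}}.
\end{equation}

\subsubsection{\sf Removing the denominator}
We claim that $F_{\la,\mu}\in Z[A^{\pm1/2}]$. Its values at $A=t^N$ lie in $Z$ by
(\ref{interp}) and Proposition \ref{POLY}. This alone is not enough, as
$(1-A)/(1-t)$ shows, and we will also use (\ref{dual}).

Write $F_{\la,\mu}=U/U'$ in lowest terms in $Z[A^{1/2}]$. The ideal $(U,U')$
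contains a nonzero $\delta\in Z$. At $A=t^N$ with $N$ large, $U'$ divides $U$ in $Z$,
hence divides $\delta$. If $U'$ contained two different powers of $A^{1/2}$, the gap
between its highest and lowest $t$-degrees at $A=t^N$ would tend to infinity.
This is impossible for divisors of $\delta$. So $U'$ is a power of $A^{1/2}$ times an
element of $Z$.

Suppose that a prime element $p\in Z$ divides $U'$. Over the domain $Z/(p)$, the
polynomial $U$ is nonzero and vanishes at $A^{1/2}=t^{N/2}$ for all large $N$. These
roots cannot all be distinct, so $p$ divides $t^{j/2}-1$ for some $j>0$. By
(\ref{dual}), the same argument applies to $p^\dagger$ and the transposed diagrams.
So $p$ also divides $q^{j'/2}-1$ for some $j'>0$. These two polynomials are coprime,
a contradiction. The claim is proved.

\subsubsection{\sf The four statements}
By (\ref{norms}), the monomial
$$
\zeta_{\la,\mu}=q^{-\rr\sk\ka/2}\,(t^{\ka'}A^{-d})^{(\rr+\sk-1)/2}
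$$
becomes $\zeta_{[\la,\mu]_N}$ at $A=t^N$. So $F_{\la,\mu}/\zeta_{\la,\mu}$ becomes
$\tJD([\la,\mu]_N)$, which lies in $\Z[q,t]$ and has constant term $1$. For large
$N$, distinct monomials $q^it^jA^k$ of $F_{\la,\mu}/\zeta_{\la,\mu}$ stay distinct at
$A=t^N$. Hence each of them has $i,\,j+Nk\in\Z_{\ge0}$ for all large $N$. This forces
$k\in\Z_{\ge0}$ and $j\in\Z$, with $j\ge0$ if $k=0$. Also, the constant term is $1$.
We set
$$
\HD_{\rr,\sk}([\la,\mu];q,t,a)=\bigl(F_{\la,\mu}/\zeta_{\la,\mu}\bigr)\big|_{A=-a}.
$$
Together with (\ref{symm}), this proves (i).

At $q=1$, the operators $X_b,T_i,\pi_k$ commute with multiplication by symmetric
polynomials. So $\ga(f(X))$ acts on $V$ as multiplication by $\ga(f(X))1$, and
$f\mapsto\{\ga(f(X))\}$ is multiplicative. At $q=1$ we also have
$$
P_{[\la,\mu]_N}=\prod_je_{\mu^{tr}_j}(x)\prod_je_{\la_j^{tr}}(x^{-1}),
$$
and $\zeta_b$ is multiplicative in $b$. With (\ref{symm}), this gives (ii) at
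$a=-t^N$ for all large $N$, hence for all $a$.

Statement (iii) is (\ref{dual}), because
$\zeta_{\la^{tr},\mu^{tr}}^\dagger/\zeta_{\la,\mu}=(q^\ka t^{\ka'})^g$.

Finally, let $t=q$ and $b=[\la,\mu]_N$. By Proposition \ref{TQ} and (\ref{norms}),
$$
\mathcal J_b=\theta_b^{-\rr\sk}\zeta_b\,\tJD(b)=q^{2g(b,\rho)}\,\tJD(b)
=(q^{Nd-\ka'})^g\,\tJD(b).
$$
This is (iv) at $a=q^N$ for all large $N$, hence for all $a$. \qed

\subsection{\bf Color exchange}
\begin{corollary}
Let $t=q^k$ with $0\neq k\in\Q$, and let $\la,\mu,\hat\la,\hat\mu$ have at most $n$
rows. Suppose that $(\hat\la_i-ki)_{i\le n}$ is a permutation of
$(\la_i-ki)_{i\le n}$, and likewise for $\hat\mu$ and $\mu$. Then
$q^{-g\ka}\HD_{\rr,\sk}([\la,\mu];q,q^k,a)$ is unchanged when $[\la,\mu]$ is replaced
by $[\hat\la,\hat\mu]$.
\end{corollary}

\begin{proof}
Take $N\ge2n$. Let $b,\hat b$ be the two weights, shifted by a common multiple of
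$\om_N$ to become partitions. Then $\hat b+k\rho$ is a permutation of $b+k\rho$. So
$|b|=|\hat b|$, and $\JD(b)=\JD(\hat b)$ at $t=q^k$ by Lemma \ref{IDEAL}. The number
$(b,b)+2k(b,\rho)$ is also the same for both weights, so
$\zeta_b/\zeta_{\hat b}=q^{-g(\ka-\hat\ka)}$. This gives the claim at $a=-q^{kN}$ for
all large $N$.
\end{proof}

\section{\sc Examples and confirmations}\label{EX}

\subsection{\bf The trefoil}
Lemma \ref{TWIST} gives $\tau_-(u_1)=\tau_+(v_1)=[u_1,v_1]$. For $(\rr,\sk)=(2,3)$
and $\ga=\tau_-\tau_+\tau_-$, we get $\ga(u_1)1=\nabla[u_1,[u_1,v_1]]1$. Substituting
$p_1^2=P_{(2)}+\frac{(1-q)(1+t)}{1-qt}P_{(1,1)}$ and evaluating,
$$
F_{\varnothing,\square}=\frac{t^2}{q^3A^2}\cdot\frac{1-qA-q^2t(t-A)}{1-qt}
=\frac{t^2}{q^3A^2}\,(1+qt-qA).
$$
This is $\dagger$-invariant. The prefactor is $\zeta_{\varnothing,\square}$, and we
recover the known superpolynomial $1+qt+aq$.

\subsection{\bf Composite colors}
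Formula (\ref{vertex}) gives the adjoint eigenvector:
$$
\mathbf P_{\square,\square}=\br q^2\Bigl(u_1u_{-1}-
\frac{\br A}{\br q\br t\br{Aq/t}}\Bigr).
$$
The expression in parentheses is $\dagger$-invariant. It has a pole at $A=t/q$,
but none at $A=t^N$.

The monomials in (iii) and (iv) take the following values. They agree with
those found case by case in \cite[Section 3]{CE}.
$$
\begin{array}{|c|c|c|c|c|}
\hline
\text{knot}&[\la,\mu]&(d,\ka,\ka')&\text{(iii)}&\text{(iv)}\\ \hline
T^{3,2}&[(1),(1)]&(2,2,2)&q^2t^2&a^2q^{-2}\\
T^{4,3}&[(1),(1)]&(2,2,2)&q^6t^6&a^6q^{-6}\\
T^{3,2}&[(2),(1)]&(3,5,3)&q^5t^3&a^3q^{-3}\\
T^{3,2}&[(2,1),(1)]&(4,6,6)&q^6t^6&a^4q^{-6}\\ \hline
\end{array}
$$

\end{document}
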